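\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
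\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Mixed volumes as mixed multiplicities, by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cid-Ruiz and Monta\~no that realizes
mixed volumes of convex bodies as mixed multiplicities of graded families of
monomial ideals, and as limits of mixed multiplicities of ideals. The proof
rests on one comparison between a union of unit cubes and a Minkowski sum. It
applies to bodies with empty interior and gives a rate of convergence for the
limits.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants in algebra are volumes in disguise. This is the theme of
Khovanskii's work on Hilbert polynomials and sums of finite sets \cite{Kh}, of
the theory of Newton--Okounkov bodies \cite{KK,LM}, and of the theorem of
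Trung and Verma that mixed volumes of lattice polytopes are mixed
multiplicities of monomial ideals \cite{TV}. Cid-Ruiz and Monta\~no extended
the last result to arbitrary convex bodies by replacing powers of ideals with
graded families \cite[Theorem~C]{CM}.

\medskip

The purpose of this note is to prove their theorem (Theorem~\ref{thmB} below)
by a direct count. We quote only the two classical facts that give meaning to
its statement: the polynomiality of the volume of a Minkowski sum, and that of
the Hilbert function of a collection of ideals.

\medskip

Let $\kk$ be a field, $R=\kk[x_1,\ldots,x_{d+1}]$ with $d\ge1$, and
$\mm=(x_1,\ldots,x_{d+1})$. A \emph{graded family} is a sequence of ideals
$\JJ=\{J_n\}_{n\in\NN}$ with $J_0=R$ and $J_nJ_{n'}\subset J_{n+n'}$; an
example is $\MM=\{\mm^n\}_{n\in\NN}$. A \emph{convex body} is a non-empty
compact convex set, possibly with empty interior. Given convex bodies
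$K_1,\ldots,K_r\subset\RR^d_{\ge0}$, we let $K_0=\Delta$ be the convex hull of
the origin and the standard basis of $\RR^d$. For
$(d_0,\dd)=(d_0,d_1,\ldots,d_r)$, we write $\bK_{(d_0,\dd)}$ for the list in
which each $K_i$ appears $d_i$ times. Mixed volumes and mixed multiplicities
are recalled in Section~\ref{sec_prelim}.

\medskip

Mixed multiplicities of $\mm$-primary filtrations were introduced by Cutkosky,
Sarkar and Srinivasan \cite{CSS}. The proof in \cite{CM} first constructs them
for general monomial families, using the Kaveh--Khovanskii theorem on
semigroups. It then obtains a ``Volume = Multiplicity formula'' through
Noetherian truncations and the approximation theorem of Lazarsfeld and
Musta\c{t}\u{a}. It ends by applying the Trung--Verma theorem and the
continuity of mixed volumes. The first two steps were later carried out in
greater generality in \cite{CM2,CMM}, again with Newton--Okounkov bodies. We
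use none of these results, and we do not reprove those two steps for general
families. Instead we compute both kinds of mixed multiplicities directly, for
the following class of families.

\medskip

Call an ideal $J$ \emph{equigenerated} if it is non-zero and generated by
monomials of a single degree. Let $A(J)\subset\NN^d$ be the set of exponents
of these monomials after setting $x_{d+1}=1$. A graded family $\JJ$
\emph{approximates} a convex body $K$ if $J_n$ is equigenerated for $n\gg0$
and $\frac1nA(J_n)$ converges to $K$ in the Hausdorff metric.

\begin{headthm}[Theorem~\ref{thm_approx}]\label{thmA}
Suppose that $\JJ(i)$ approximates $K_i$ for $1\le i\le r$. Then the mixed
multiplicities of $\JJ(1),\ldots,\JJ(r)$ with respect to $\MM$ exist, and for
all $(d_0,\dd)\in\NN^{r+1}$ with $d_0+|\dd|=d$ we have
\begin{equation}\label{eq_main}
\begin{aligned}
\MV_d\big(\bK_{(d_0,\dd)}\big)
&=e_{(d_0,\dd)}\big(\MM\mid\JJ(1),\ldots,\JJ(r)\big)\\
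&=\lim_{p\to\infty}\frac{e_{(d_0,\dd)}(\mm^p\mid J(1)_p,\ldots,J(r)_p)}{p^{d+1}}
 =\lim_{p\to\infty}\frac{e_{(d_0,\dd)}(\mm\mid J(1)_p,\ldots,J(r)_p)}{p^{|\dd|}}.
\end{aligned}
\end{equation}
\end{headthm}

Rounding up coordinates produces such a family for every convex body. This
gives the main result.

\begin{headthm}[Theorem~\ref{thm_main}; {\cite[Theorem~C]{CM}}]\label{thmB}
For any convex bodies $K_1,\ldots,K_r\subset\RR^d_{\ge0}$ there are graded
families of monomial ideals $\JJ(1),\ldots,\JJ(r)$ in $R$ such that
\eqref{eq_main} holds whenever $d_0+|\dd|=d$. In particular, if $r=d$, then
the type $(0,1,\ldots,1)$ computes $\MV_d(K_1,\ldots,K_d)$.
\end{headthm}

For our families both limits converge with error $O(1/p)$.
Theorem~\ref{thmA} also covers the particular families chosen in \cite{CM}
when the bodies have interior points, and it contains the Trung--Verma formula
(see \S\ref{sub_other}).

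\medskip

The idea is that multiplying $J$ by $\mm^s$ adds a simplex to $A(J)$, and the
simplex fills the gaps of this finite set. If $A(J)$ is within distance
$\delta$ of a convex body $Q$, then the number of generators of $\mm^sJ$ is
the volume of $Q+s\Delta$, up to a change of $s$ by $O(\delta+1)$. Distances
are subadditive under products of ideals, so this one estimate treats $J_{m}$
and $J_p^m$ alike.

Several ingredients have precedents. Counting lattice points with unit cubes
goes back to Gauss, and sumsets are read as Hilbert functions in \cite{Kh}.
The closest argument we know is due to Das, Monta\~no and Sivakumar
\cite[\S3]{DMS}, who absorb a rounding error by enlarging a simplex. They work
with fixed monomial ideals, whose mixed multiplicities they compute using
integral closures and mixed Ehrhart polynomials. Asymptotic lengths are
obtained by integrating a density, as we do below, by Das and Truong
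\cite{DT}. Our families are truncations of the usual graded family of a convex
region, as in Wolfe \cite{W}.

\medskip

Section~\ref{sec_prelim} collects the definitions. Theorem~\ref{thmA} is
proved in Section~\ref{sec_count}, and Theorem~\ref{thmB} in
Section~\ref{sec_main}.

\section{Notation and Preliminaries}\label{sec_prelim}

We keep the notation of the introduction. For a vector $a$, the sum of its
entries is $|a|$. Inequalities and rounding of vectors are taken
coordinatewise, and $\one=(1,\ldots,1)$. We write
$\bn^\dd=n_1^{d_1}\cdots n_r^{d_r}$ and $\dd!=d_1!\cdots d_r!$.

\subsection{Mixed volumes}

By Minkowski's theorem \cite[Theorem~5.1.7]{S}, the function
\[
V(t,\bn):=\Vol_d(t\Delta+n_1K_1+\cdots+n_rK_r),\qquad t,n_1,\ldots,n_r\ge0,
\]
is a homogeneous polynomial of degree $d$. The \emph{mixed volumes} are its
normalized coefficients:
\begin{equation}\label{eq_V}
V(t,\bn)=\sum_{d_0+|\dd|=d}\frac{\MV_d(\bK_{(d_0,\dd)})}{d_0!\,\dd!}\,t^{d_0}\bn^\dd.
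\end{equation}

\subsection{Mixed multiplicities}

Let $I,J_1,\ldots,J_r\subset R$ be non-zero homogeneous ideals, with $I$ being
$\mm$-primary. The function
\[
H_I(n_0,\bn):=\dim_\kk\big(I^{n_0}J_1^{n_1}\cdots J_r^{n_r}\big/
I^{n_0+1}J_1^{n_1}\cdots J_r^{n_r}\big)
\]
agrees with a polynomial of total degree $d$ when all its arguments are large
\cite[Theorem~1.2(a)]{TV}. The \emph{mixed multiplicities} of the ideals are
the normalized coefficients of its part of degree $d$. Thus, for positive
integers $n_0,\ldots,n_r$,
\begin{equation}\label{eq_ideals}
\lim_{m\to\infty}\frac{H_I(mn_0,m\bn)}{m^d}
=\sum_{d_0+|\dd|=d}\frac{e_{(d_0,\dd)}(I\mid J_1,\ldots,J_r)}{d_0!\,\dd!}\,n_0^{d_0}\bn^\dd.
\end{equation}
Comparing terms of degree $d$ in
$H_{I^p}(n_0,\bn)=\sum_{j=0}^{p-1}H_I(pn_0+j,\bn)$ gives
\begin{equation}\label{eq_scale}
e_{(d_0,\dd)}(I^p\mid J_1,\ldots,J_r)=p^{d_0+1}\,e_{(d_0,\dd)}(I\mid J_1,\ldots,J_r).
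\end{equation}

For graded families $\JJ(1),\ldots,\JJ(r)$, put
$\bJ_\bn=J(1)_{n_1}\cdots J(r)_{n_r}$. As in \cite[\S3]{CM}, their
\emph{mixed multiplicities with respect to $\MM$} are the real numbers, if
they exist, such that for all $(n_0,\bn)\in\NN^{r+1}$
\begin{equation}\label{eq_families}
\lim_{m\to\infty}\frac{\dim_\kk\big(\bJ_{m\bn}/\mm^{mn_0}\bJ_{m\bn}\big)}{m^{d+1}}
=\sum_{d_0+|\dd|=d}\frac{e_{(d_0,\dd)}(\MM\mid\JJ(1),\ldots,\JJ(r))}{(d_0+1)!\,\dd!}\,
n_0^{d_0+1}\bn^\dd.
\end{equation}

\subsection{Equigenerated ideals}

Write $\mu(J)=\dim_\kk(J/\mm J)$. A monomial of known degree is determined by
its first $d$ exponents. Hence, for equigenerated $J,J'$ and $s\in\NN$,
\begin{equation}\label{eq_dict}
\mu(J)=\#A(J),\qquad A(JJ')=A(J)+A(J'),\qquad A(\mm^s)=s\Delta\cap\ZZ^d.
\end{equation}
For a convex body $Q\subset\RR^d$, let $\rho(J,Q)$ be the Hausdorff distance
between $A(J)$ and $Q$ in the maximum norm. This is the least $\delta\ge0$
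with
\[
A(J)\subset Q+[-\delta,\delta]^d\qquad\text{and}\qquad Q\subset A(J)+[-\delta,\delta]^d.
\]
Adding such inclusions, we get
\begin{equation}\label{eq_subadd}
\rho(JJ',Q+Q')\le\rho(J,Q)+\rho(J',Q').
\end{equation}
In this notation, $\JJ$ approximates $K$ if and only if $J_n$ is equigenerated
for $n\gg0$ and $\rho(J_n,nK)=o(n)$.

\section{Mixed multiplicities of approximating families}\label{sec_count}

We begin with the estimate on which everything rests.

\begin{lemma}\label{lem_cubes}
Let $J$ be an equigenerated ideal, $Q\subset\RR^d$ a convex body, and
$\eta\ge d\big(2\rho(J,Q)+1\big)$. Then
\[
\Vol_d\big(Q+(s-\eta)\Delta\big)\;\le\;\mu(\mm^sJ)\;\le\;\Vol_d\big(Q+(s+\eta)\Delta\big),
\]
where the upper bound holds for all $s\in\NN$ and the lower bound for all
integers $s\ge\eta$.
\end{lemma}

\begin{proof}
Put $A=A(J)$ and $\delta=\rho(J,Q)$. By \eqref{eq_dict}, the set
\[
U:=A+(s\Delta\cap\ZZ^d)+[0,1)^d
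\]
is a disjoint union of $\mu(\mm^sJ)$ unit cubes. Rounding down a point of
$s\Delta$ keeps it in $s\Delta$, and $[0,1)^d\subset d\Delta$. Therefore
\[
A+s\Delta\;\subset\;U\;\subset\;A+(s+d)\Delta.
\]
Since $\delta\one+[-\delta,\delta]^d\subset2d\delta\Delta$, we also have
\[
\delta\one+A\subset Q+2d\delta\Delta\qquad\text{and}\qquad
\delta\one+Q\subset A+2d\delta\Delta.
\]
It follows that $\delta\one+U\subset Q+(s+\eta)\Delta$ and, when $s\ge\eta$,
that $\delta\one+Q+(s-\eta)\Delta\subset A+s\Delta\subset U$. Taking volumes
proves the lemma.
\end{proof}

\begin{setup}\label{setup}
For $1\le i\le r$, let $\JJ(i)$ be a graded family of monomial ideals that
approximates $K_i$. Set $\delta_i(n):=\rho(J(i)_n,nK_i)$ for $n=0$ and for
$n\gg0$. Thus $\delta_i(0)=0$ and $\delta_i(n)=o(n)$.
\end{setup}

We now apply the lemma twice: to the products $\bJ_{m\bn}$, and to products of
powers of the ideals $J(i)_p$.

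\begin{theorem}\label{thm_approx}
Assume Setup~\ref{setup}, and let $d_0+|\dd|=d$.
\begin{enumerate}
\item[(i)] The number $e_{(d_0,\dd)}(\MM\mid\JJ(1),\ldots,\JJ(r))$ exists and
equals $\MV_d(\bK_{(d_0,\dd)})$.
\item[(ii)] Both limits in \eqref{eq_main} exist and equal
$\MV_d(\bK_{(d_0,\dd)})$. If the functions $\delta_i$ are bounded, the error
at the $p$-th term is $O(1/p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $(n_0,\bn)\in\NN^{r+1}$. For $m\gg0$ the ideal $\bJ_{m\bn}$ is
equigenerated. By \eqref{eq_subadd}, Lemma~\ref{lem_cubes} applies with
\[
J=\bJ_{m\bn},\qquad Q=m\sum_in_iK_i,\qquad \eta=m\varepsilon_m,
\quad\text{where }\ \varepsilon_m:=\frac dm\Big(2\sum_i\delta_i(mn_i)+1\Big)\to0.
\]
So the step function $f_m(t):=\mu\big(\mm^{\lfloor mt\rfloor}\bJ_{m\bn}\big)/m^d$,
defined for $t\ge0$, satisfies
\[
V\Big(\frac{\lfloor mt\rfloor}{m}-\varepsilon_m,\bn\Big)\;\le\;f_m(t)\;\le\;
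V\Big(\frac{\lfloor mt\rfloor}{m}+\varepsilon_m,\bn\Big),
\]
the lower bound being valid once $\lfloor mt\rfloor/m\ge\varepsilon_m$. Hence
the $f_m$ are uniformly bounded on $[0,n_0]$, and $f_m(t)\to V(t,\bn)$ for
each $t>0$. By bounded convergence,
\[
\frac{\dim_\kk\big(\bJ_{m\bn}/\mm^{mn_0}\bJ_{m\bn}\big)}{m^{d+1}}
=\sum_{s=0}^{mn_0-1}\frac{\mu(\mm^s\bJ_{m\bn})}{m^{d+1}}
=\int_0^{n_0}f_m(t)\,dt\;\longrightarrow\;\int_0^{n_0}V(t,\bn)\,dt.
\]
Integrating \eqref{eq_V} term by term gives \eqref{eq_families}, with the
mixed volumes in the place of the mixed multiplicities.

\smallskip

(ii) Fix positive integers $n_0,\ldots,n_r$, and let $p\gg0$ and $m\ge1$. Put
\[
J=J(1)_p^{mn_1}\cdots J(r)_p^{mn_r},\qquad Q=mp\sum_in_iK_i,\qquad
\theta_p:=\frac dp\Big(2\sum_in_i\delta_i(p)+1\Big).
\]
Note that $\theta_p$ does not depend on $m$ and that $\theta_p\to0$. By
convexity, $mpn_iK_i$ is the sum of $mn_i$ copies of $pK_i$, so
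\eqref{eq_subadd} gives $\rho(J,Q)\le m\sum_in_i\delta_i(p)$. We may therefore
take $\eta=mp\theta_p$ and $s=mpn_0$ in Lemma~\ref{lem_cubes}. As soon as
$\theta_p\le n_0$, this yields
\[
V(n_0-\theta_p,\bn)\;\le\;\frac{\mu(\mm^{mpn_0}J)}{(mp)^d}\;\le\;V(n_0+\theta_p,\bn).
\]
Let $m\to\infty$. By \eqref{eq_ideals}, evaluated at $(pn_0,\bn)$, the middle
term tends to
\[
V_p(n_0,\bn):=\sum_{d_0+|\dd|=d}
\frac{e_{(d_0,\dd)}(\mm\mid J(1)_p,\ldots,J(r)_p)}{p^{|\dd|}}\cdot
\frac{n_0^{d_0}\bn^\dd}{d_0!\,\dd!}.
\]
Thus $V_p(n_0,\bn)-V(n_0,\bn)=O(\theta_p)$ at each point with positive integer
coordinates. By interpolation, the coefficients of a polynomial of degree at
most $d$ are fixed linear combinations of its values on
$\{1,\ldots,d+1\}^{r+1}$. So the coefficients of $V_p$ converge to those of
$V$, with error $O(1/p)$ if the $\delta_i$ are bounded. This is the claim for
the last limit in \eqref{eq_main}. By \eqref{eq_scale}, the two sequences in
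\eqref{eq_main} agree term by term.
\end{proof}

\section{Mixed volumes as mixed multiplicities}\label{sec_main}

\subsection{The family of a convex body}

Let $K\subset\RR^d_{\ge0}$ be a convex body, and choose a positive integer $h$
with $K\subset h\Delta$. For $v\in K$ write
$\tilde v=(v,h-|v|)\in\RR^{d+1}_{\ge0}$.

\begin{definition}
Let $\JJ_K=\{J_n\}_{n\in\NN}$ be given by $J_0=R$ and, for $n\ge1$,
\[
J_n:=\big(\bx^a \;\big|\; a\in\NN^{d+1},\ |a|\ge nh+d,\ \text{and }
a\ge n\tilde v\text{ for some }v\in K\big).
\]
\end{definition}

\begin{proposition}\label{prop_family}
The sequence $\JJ_K$ is a graded family. For $n\ge1$, the ideal $J_n$ is
equigenerated in degree $nh+d$, and $\rho(J_n,nK)\le d$.
\end{proposition}

\begin{proof}
Let $n,n'\ge1$. If $a\ge n\tilde v$ and $a'\ge n'\tilde v'$, then
$a+a'\ge(n+n')\tilde w$ for the point $w=(nv+n'v')/(n+n')$ of $K$. The degree
condition is also preserved under addition, so $J_nJ_{n'}\subset J_{n+n'}$.

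For $v\in K$, the integer $\big|\lceil n\tilde v\rceil\big|$ is less than
$nh+d+1$, hence at most $nh+d$. So whenever $a\in\NN^{d+1}$ satisfies
$a\ge n\tilde v$ and $|a|\ge nh+d$, there is $b\in\NN^{d+1}$ with
$\lceil n\tilde v\rceil\le b\le a$ and $|b|=nh+d$. This shows that $J_n$ is
generated by the monomials $\bx^b$ with $|b|=nh+d$ and $b\ge n\tilde v$ for
some $v\in K$. Taking $a$ large shows that every $v\in K$ admits such a $b$.
For each such pair, the entries of $b-n\tilde v$ are non-negative with sum
$d$, so they lie in $[0,d]$. Hence $\rho(J_n,nK)\le d$.
\end{proof}

In particular, the degrees of the generators grow linearly, as is required of
the families in \cite{CM}.

\begin{theorem}\label{thm_main}
Let $K_1,\ldots,K_r\subset\RR^d_{\ge0}$ be convex bodies and set
$\JJ(i)=\JJ_{K_i}$. Then \eqref{eq_main} holds whenever $d_0+|\dd|=d$, and
both limits converge with error $O(1/p)$.
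\end{theorem}

\begin{proof}
By Proposition~\ref{prop_family}, Setup~\ref{setup} holds with
$\delta_i\le d$. Apply Theorem~\ref{thm_approx}.
\end{proof}

\subsection{Other choices of families}\label{sub_other}

The proof of Theorem~\ref{thmB} is complete. We close by showing how
Theorem~\ref{thm_approx} applies to the ideals used in \cite{CM} and
\cite{TV}.

\begin{remark}\label{rem_CM}
In \cite[Theorem~5.4]{CM}, the ideal $J_n$ attached to $K$ is generated in
degree $nh$ and has $A(J_n)=nK\cap\ZZ^d$. Suppose that the affine hull $E$ of
$K$ is spanned by points of $\ZZ^d$, as happens when $K$ has interior points
or is a lattice polytope. We claim that $\rho(J_n,nK)$ is then bounded for
$n\gg0$, so that Theorem~\ref{thm_approx} applies to these families too.

Let $L$ be the linear space parallel to $E$. The lattice $L\cap\ZZ^d$ spans
$L$, and every $nE$ contains a lattice point. So there is a bounded set
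$B\subset L$ such that $u+B$ meets $\ZZ^d$ for all $n\ge1$ and $u\in nE$.
Choose $w$ in the relative interior of $K$ and $\lambda>0$ with
$\lambda w+B\subset\lambda K$. For $n\ge\lambda$ and $v\in K$, the subset
$(n-\lambda)v+\lambda w+B$ of $nK$ contains a lattice point. The difference
between this point and $nv$ lies in the bounded set $\lambda(w-K)+B$, which
proves the claim.
\end{remark}

\begin{example}
The hypothesis in Remark~\ref{rem_CM} cannot be dropped. Let
$K\subset\RR^2$ be the segment from the origin to $(1,\sqrt2)$. Then
$nK\cap\ZZ^2$ consists of the origin alone, so $J_n=(x_3^{nh})$ and all the
mixed multiplicities of type $(1,1)$ in \eqref{eq_main} vanish. However,
$\MV_2(\Delta,K)=1+\sqrt2$. The extra degree $d$ in the definition of $\JJ_K$
removes this obstruction.
\end{example}

\begin{remark}
Let $J_1,\ldots,J_r$ be equigenerated, and let $K_i$ be the convex hull of
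$A(J_i)$. Then $A(J_i^n)\subset nK_i$. Conversely, a point of $nK_i$ has the
form $\sum_{a\in A(J_i)}\lambda_aa$ with $\lambda_a\ge0$ and
$\sum_a\lambda_a=n$. Rounding each $\lambda_a$ up or down, while keeping the
sum, moves it a bounded distance to a point of $A(J_i^n)$. So
$\{J_i^n\}_{n\in\NN}$ approximates $K_i$. By \eqref{eq_ideals}, the last
sequence in \eqref{eq_main} is constant for these families, and we recover the
formula of Trung and Verma \cite{TV}:
\[
\MV_d\big(\bK_{(d_0,\dd)}\big)=e_{(d_0,\dd)}(\mm\mid J_1,\ldots,J_r).
\]
\end{remark}

\end{document}
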